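\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[The converse of Weitzenb\"ock's theorem]{The converse of Weitzenb\"ock's theorem in arbitrary characteristic}
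\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let \(H\) be an affine algebraic group over a field \(k\).
We prove that \(k[V]^H\) is finitely generated for every finite-dimensional representation \(V\) if and only if the geometric unipotent radical of \(H\) has dimension at most one.
We also prove that Weitzenb\"ock's theorem fails over every integral domain that is not a field.
\end{abstract}

\maketitle

\section{Introduction}

Let \(H\) be an affine group scheme of finite type over a field \(k\).
Call \(H\) a \emph{Weitzenb\"ock group} if the algebra of invariants \(k[V]^H\) is finitely generated for every finite-dimensional rational representation \(V\).
Reductive groups have this property \cite{Haboush,Nagata64}.
So does \(\GG_a\), by Weitzenb\"ock \cite{Weitzenbock} in characteristic zero and by Bunnett \cite{Bunnett} over any field.
We show that these two theorems account for all Weitzenb\"ock groups.

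\begin{theorem}\label{thm:main}
Let \(k\) be a field and \(H\) an affine group scheme of finite type over \(k\).
Then \(k[V]^H\) is finitely generated for every finite-dimensional representation \(V\) if and only if the unipotent radical of \((H_{\bar k})_{\red}\) has dimension at most one.
\end{theorem}

The ``if'' direction is a short deduction from \cite{Bunnett}, and the new content is the converse.
The same method shows that the base in Bunnett's theorem has to be a field.

\begin{theorem}\label{thm:ring}
Let \(R\) be an integral domain that is not a field.
There is a representation \(V\) of \(\GG_{a,R}\), free of rank \(20\), such that \(R[V]^{\GG_a}\) is not a finitely generated \(R\)-algebra.
\end{theorem}

Popov \cite{Popov} showed that only reductive groups have finitely generated invariants on all affine varieties.
For linear actions, the first counterexample to finite generation was Nagata's, for \(\GG_a^{13}\) \cite{Nagata59}.
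Mukai \cite{Mukai} found one for \(\GG_a^3\) over \(\mathbb C\) and asked about \(\GG_a^2\).
Totaro \cite{Totaro} gave counterexamples for \(\GG_a^3\) over every field, and Freudenburg \cite{Freudenburg} gave one for a group \(\GG_a^4\rtimes\GG_a\).

The closest earlier result is due to Tevelev \cite[Theorem 1.1]{Tevelev}, who recently answered Mukai's question with a seven-dimensional representation of \(\GG_a^2\) over \(\mathbb C\).
Our representation of \(\GG_a^2\) is larger, of dimension \(23\), but it works over every field, including finite fields.
Theorem~\ref{thm:main} also covers two kinds of groups that a single counterexample for \(\GG_a^2\) does not reach.
The first kind, such as \(\GL_2\ltimes\GG_a^2\), has a reductive part to which most representations of the radical do not extend.
The second kind, such as the Witt vectors of length two, has a radical with no quotient \(\GG_a^2\).

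For \(R=k[x]\) in characteristic zero, a counterexample as in Theorem~\ref{thm:ring} is obtained by homogenising the derivation of Daigle and Freudenburg \cite{DaigleFreudenburg}.
We know of no earlier one over \(\ZZ\) or in positive characteristic.

As in \cite{Seshadri,Grosshans,Bunnett}, we view invariants as functions on a homogeneous vector bundle \(G\times^U V\).
We take \(V\) to be the space of forms vanishing at the base point of \(G/U\).
The bundle is then a universal hypersurface, and the coefficients of its equation are invariants.
Localising at these invariants produces a section ring on a \emph{generic} curve, so transcendental parameters are available even when \(k\) is finite.
We show that this ring is not finitely generated by degenerating the curve to two rational curves.

The two obstructions that appear are classical.
One is a non-torsion line bundle of degree zero, as in Rees's example \cite{Rees}.
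The other is a rank two bundle with large projective monodromy, as in Mumford's ruled surface \cite[Example I.10.6]{Hartshorne}; this is also the obstruction in \cite{Tevelev}.

\section{Proof of the main theorem}

\subsection{Preliminaries}

We use the following standard facts.
The first two hold over any base ring.

\begin{enumerate}
\item[(A)] Invariants, and global sections on a quasi-compact separated scheme, commute with flat base change.
Finite generation is preserved by base change and descends along faithfully flat maps.
\item[(B)] If \(X'\) has an \(H\)-fixed rational point, then \(k[X]^H\) is a quotient of \(k[X\times X']^H\).
So finite generation of invariants passes to direct summands of a representation.
If \(H\to\SL_n\) acts on the matrices \(M_n\) by \(h\cdot g=gh^{-1}\), it also passes from \(M_n\times V\) to \(\SL_n\times V\): invert the determinant and use \(\GL_n\cong\GG_m\times\SL_n\).
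\item[(C)] A smooth affine group with reductive identity component, acting rationally on a finitely generated algebra, has finitely generated invariants \cite{Haboush,Nagata64}.
\item[(D)] Let \(\delta\colon\ZZ^2\to\ZZ\) be linear.
A monoid generated by finitely many vectors with \(\delta>0\) meets each level set of \(\delta\) in a finite set.
\end{enumerate}

Until \S\ref{sec:end}, the field \(k\) is algebraically closed and \(H\) is smooth.

\begin{lemma}\label{lem:normal}
Let \(H\) be a Weitzenb\"ock group and \(N\) a smooth closed normal subgroup.
Then \(k[V]^N\) is finitely generated for every representation \(V\) of \(H\).
\end{lemma}

\begin{proof}
Embed \(L=H/N\) in \(\GL_r\).
By Chevalley's theorem, \(\GL_r/L\) is an orbit in the projective space of a representation.
Choose a form of positive degree that vanishes on the boundary of this orbit but not on the orbit.
Its non-vanishing locus in the orbit is affine.
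The preimage \(X\subset\GL_r\) of this locus has the form \(\{f\ne0\}\subset M_r\), where the polynomial \(f\) is semi-invariant under right translation by \(L\).

Add a one-dimensional representation with coordinate \(z\) such that \(zf\) is invariant.
Then
\[
k[X\times V\times\GG_m]^H=k[M_r\oplus V\oplus k]^H[(zf)^{-1}]
\]
is finitely generated.
Hence so is its part of degree zero in \(z\), which is \((k[X]\otimes k[V]^N)^L\).
Since \(X\to X/L\) is a torsor of affine varieties, descent gives
\[
(k[X]\otimes k[V]^N)^L\otimes_{k[X]^L}k[X]=k[X]\otimes k[V]^N .
\]
This algebra is therefore finitely generated, and \(k[V]^N\) is a quotient of it.
\end{proof}

\subsection{Two generic curves}

A curve is \emph{generic} if the coefficients of its equation are algebraically independent over the ground field.
The two lemmas below hold over any ground field.
By upper semicontinuity, a cohomology group of a vector bundle vanishes on the generic curve once it vanishes on one member of the linear system, defined over any extension field.

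Let \(\cS\) be the rank two bundle on \(\PP^2\) whose fibre at a point consists of the linear forms vanishing there.
For \(a\ge0\) put \(\cF_a=\Sym^a(\cS^\vee)\).

\begin{lemma}\label{lem:quartic}
Let \(C\subset\PP^2\) be the generic quartic, and let \(a\ge0\) and \(b\) be integers.
\begin{enumerate}
\item[(i)] \(H^0(C,\cF_a(b))=0\) if \(a+2b\le0\) and \((a,b)\ne(0,0)\).
\item[(ii)] \(H^0(C,\cF_a(b))\ne0\) if \(a+2b=2\).
\item[(iii)] \(H^1(C,\cF_a(b))=0\) if \(a+2b\ge3\).
\end{enumerate}
\end{lemma}

\begin{proof}
Riemann--Roch gives \(\chi(C,\cF_a(b))=2(a+1)(a+2b-1)\), which proves (ii).

For (i) and (iii) we specialise to \(C_0=\Gamma_\alpha\cup\Gamma_\beta\), over an algebraically closed field.
Here \(\alpha,\beta\) are algebraically independent, and \(\Gamma_\alpha\) is the smooth conic with affine equation
\[
(x-\alpha)(y-1+\alpha)=\alpha(1-\alpha).
\]
Both conics pass through \(P_1=(0,0)\), \(P_2=(1,1)\) and the points \(P_3,P_4\) at infinity on the two axes.

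On a smooth conic \(\Gamma\cong\PP^1\), linear forms restrict isomorphically to binary quadratic forms.
Dividing by the factor that vanishes at the given point yields
\begin{equation}\label{eq:conic}
\cS|_\Gamma\cong H^0(\PP^1,\cO(1))\otimes\cO_{\PP^1}(-1),
\qquad
\cF_a(b)|_\Gamma\cong\cO_{\PP^1}(a+2b)^{a+1}.
\end{equation}
This proves (i) when \(a+2b<0\).
Since \(\omega_{C_0}=\cO(1)\), Serre duality also gives (iii).

Now let \(a+2b=0\) with \(a>0\), and suppose that \(\psi\) is a nonzero section on \(C_0\).
The bundle is trivial on each conic, so \(\psi\) is nonzero at every point of \(C_0\).
At \(P_i\) it is a form of degree \(a\) on \(\cS_{P_i}\), and its zeros are a finite nonempty set \(\Lambda_i\) of lines through \(P_i\).

The trivialisation of projective bundles given by \eqref{eq:conic} sends a line through a point of \(\Gamma\) to its residual intersection with \(\Gamma\).
So for either conic \(\Gamma\), the map \(P_1P\mapsto P_2P\), with \(P\in\Gamma\), carries \(\Lambda_1\) onto \(\Lambda_2\).
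The chord of \(\Gamma_\alpha\) between the points with abscissae \(x'\) and \(x\) has slope
\[
-\frac{\alpha(1-\alpha)}{(x'-\alpha)(x-\alpha)}.
\]
Thus for \(\Gamma_\alpha\) the map multiplies slopes by \(\alpha/(\alpha-1)\), and for \(\Gamma_\beta\) it multiplies them by \(\beta/(\beta-1)\).
The ratio of these numbers is not a root of unity.
Hence only the slopes \(0\) and \(\infty\) can occur in \(\Lambda_1\), that is, \(\Lambda_1\subset\{P_1P_3,P_1P_4\}\).

Every permutation of \(P_2,P_3,P_4\) is induced by a projective transformation over the prime field fixing \(P_1\).
It preserves the pencil of conics and the algebraic independence of the two parameters.
So we also have \(\Lambda_1\subset\{P_1P_2,P_1P_4\}\) and \(\Lambda_1\subset\{P_1P_2,P_1P_3\}\).
Then \(\Lambda_1\) is empty, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bidegree}
Let \(C\subset\PP^1\times\PP^1\) be the generic curve of bidegree \((2r,2)\), where \(r\ge1\).
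If \((i,j)\neq(0,0)\), then \(H^0(C,\cO(i,j))=0\) for \(i+rj\le0\), and \(H^0(C,\cO(i,j))\ne0\) for \(i+rj=r\).
\end{lemma}

\begin{proof}
The curve is smooth and connected of genus \(2r-1\), and \(\cO(i,j)\) has degree \(2(i+rj)\) on it.
By Riemann--Roch, only the case \(i+rj=0\), \(j\ne0\), needs proof.

Let \(C_\lambda\) be the graph of \((x:y)\mapsto(x^r:\lambda y^r)\), and specialise to \(C_1\cup C_\lambda\) with \(\lambda\) transcendental.
A section is a function \(\psi\) of bidegree \((i,j)\) on the cone over this curve in \((\AA^2\setminus0)^2\).
For \(\mu\in\{1,\lambda\}\), the function \(\psi((x,y),(x^r,\mu y^r))\) on \(\AA^2\setminus0\) has degree zero, so it is a constant \(c_\mu\).
Evaluating at \((x,y)=(1,0)\) gives \(c_\lambda=c_1\), and evaluating at \((0,1)\) gives \(c_\lambda=\lambda^jc_1\).
Hence \(\psi=0\).
\end{proof}

\subsection{Vector groups}

Let \(W\) be a vector space of dimension \(n\), regarded as an algebraic group.
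It acts on \(A=ke_0\oplus W\) by fixing \(W\) pointwise and setting \(w\cdot e_0=e_0+w\).
Put \(K=W\cdot\Sym^3A\subset\Sym^4A\).

\begin{proposition}\label{prop:vector}
If \(n\ge2\), then \(k[(A^\vee)^{n+1}\oplus K]^W\) is not finitely generated.
\end{proposition}

For \(n=2\) this is the representation of dimension \(9+14=23\) mentioned above.
It is defined over the prime field.

\begin{proof}
Suppose that the ring is finitely generated, and let \(G=\SL(A)\).
Under right translation by \(W\) we have \(\End(A)\cong(A^\vee)^{n+1}\).
So \(k[G\times K]^W\) is finitely generated by (B).
The stabiliser of \(e_0^\vee\in A^\vee\) in \(G\) is \(G_0=\SL(W)\ltimes W\).
As \(W\) acts trivially on the subspace \(W\subset A\), fact (C) shows that
\[
k[G\times K\times W^{n-1}]^{G_0}
\]
is finitely generated.

Now \(G/G_0=A^\vee\setminus0\), and \(W\) and \(K\) are the linear and quartic forms on \(A^\vee\) vanishing at \(e_0^\vee\).
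The last ring is therefore the ring of functions on the subvariety
\[
Y=\{(v,f,\ell_1,\dots,\ell_{n-1}) : f(v)=\ell_1(v)=\dots=\ell_{n-1}(v)=0\}
\]
of \((A^\vee\setminus0)\times\Sym^4A\times A^{n-1}\).
Project to the space of tuples \((f,\ell_2,\dots,\ell_{n-1})\), and base change to an algebraic closure \(\Omega\) of its function field.
By (A), the \(\Omega\)-algebra \(\Gamma(Y_\Omega,\cO)\) is finitely generated.

The forms \(\ell_2,\dots,\ell_{n-1}\) cut out a plane in the projective space of \(A^\vee_\Omega\), and \(f\) defines a generic quartic \(C\) in this plane.
The scheme \(Y_\Omega\) is the total space of \(\cS\oplus\cO^{n-2}\) over the punctured cone on \(C\).
Its ring of functions is thus a polynomial ring over
\[
\bigoplus_{a\ge0,\ b\in\ZZ}H^0(C,\cF_a(b)),
\]
so this bigraded algebra is finitely generated.
By Lemma~\ref{lem:quartic}, every nonzero bidegree that occurs has \(a+2b>0\), and infinitely many with \(a+2b=2\) occur.
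This contradicts (D).
\end{proof}

The next statement does not assume that \(H\) has a Levi subgroup, which can fail in positive characteristic.

\begin{corollary}\label{cor:vector}
Let \(N\) be a smooth closed normal subgroup of \(H\), and \(W\) a representation of \(H\) of dimension \(n\ge2\).
If there is a surjective homomorphism \(\phi\colon N\to W\) that is equivariant for conjugation by \(H\), then \(H\) is not a Weitzenb\"ock group.
\end{corollary}

\begin{proof}
The \(W\)-torsor \(H/\ker\phi\to H/N\) is trivial because its base is affine.
So there is a morphism \(\sigma\colon H\to W\) with \(\sigma(ug)=\phi(u)+\sigma(g)\) for \(u\in N\) and \(g\in H\).

Let \(H\) act on the space \(k[H]\otimes W\) of morphisms \(H\to W\) by right translation on the source only.
The translates of \(\sigma\) span a finite-dimensional representation \(\tilde A=k\sigma\oplus\tilde W\), where \(\tilde W\) is the subrepresentation spanned by the differences \(h\sigma-\sigma\).
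These differences factor through \(H/N\), so \(N\) acts trivially on \(\tilde W\).
For \(u\in N\) we have
\[
(u\sigma-\sigma)(g)=\phi(gug^{-1})=g\cdot\phi(u).
\]
Embed \(W\) linearly in \(\tilde W\) by \(w\mapsto(g\mapsto g\cdot w)\), and choose a complement \(W'\).
Then \(\tilde A=A\oplus W'\) as a representation of \(N\), where \(N\) acts on \(A\) through \(\phi\).

It follows that the representation \((\tilde A^\vee)^{n+1}\oplus\tilde W\cdot\Sym^3\tilde A\) of \(H\), restricted to \(N\), has \((A^\vee)^{n+1}\oplus K\) as a direct summand.
Its \(N\)-invariants are not finitely generated, by Proposition~\ref{prop:vector} and (B).
Now apply Lemma~\ref{lem:normal}.
\end{proof}

\subsection{Solvable groups}

\begin{proposition}\label{prop:solvable}
Let \(H=T\ltimes U\), where \(T\) is a torus and \(U\) is connected unipotent of dimension two.
Then \(H\) is not a Weitzenb\"ock group.
\end{proposition}

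\begin{proof}
In characteristic zero, \(U\) is commutative and the logarithm identifies it equivariantly with its Lie algebra, so Corollary~\ref{cor:vector} applies.
Assume that \(k\) has characteristic \(p>0\).

\smallskip
\emph{Step 1: an action on the plane.}
There is a subgroup \(Z\cong\GG_a\) of \(U\), normal in \(H\), with \(U/Z\cong\GG_a\) \cite[Theorem 10.6]{Borel}.
It is central in \(U\).
Let \(s\colon U\to\GG_a\) be the quotient map, which is a trivial \(Z\)-torsor and a \(T\)-eigenfunction.
The functions \(t\) on \(U\) satisfying \(t(zu)=\lambda z+t(u)\) for some \(\lambda\in k\) form a \(T\)-module in which \(k[s]\) has codimension one.
So we may choose a \(T\)-eigenfunction \(t\) with \(\lambda=1\).

The coordinates \((s,t)\) identify \(U\) with \(\AA^2\), and \(T\) acts diagonally.
Let \(S_m\) be the space of polynomials in \(s\) of degree at most \(m\), and let \(J_m\) be the group of transformations
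\[
(s,t)\longmapsto(s+\sigma,\ t+\gamma(s)),\qquad \sigma\in\GG_a,\quad\gamma\in S_m .
\]
Since \(Z\) is central, left translation embeds \(U\) in \(J_m\) for all large \(m\).
It identifies \(Z\) with the translations in \(t\).
Let \(U_0\cong\GG_a^2\) be the subgroup of all translations.
The group \(J_m\) acts on \(\SL_2\) by right translation, through the map \(J_m\to\GG_a\) given by \(\sigma\) and the standard inclusion \(\GG_a\subset\SL_2\).

\smallskip
\emph{Step 2: replacing \(U\) by \(U_0\).}
We claim that, for large \(m\), every representation \(V\) of \(J_m\) satisfies
\begin{equation}\label{eq:untwist}
k[\SL_2\times V]^U\cong k[\SL_2\times V]^{U_0}.
\end{equation}

We have \(J_m/Z=(S_m/k)\rtimes\GG_a\).
Here \(U_0/Z=\GG_a\) and \(U/Z=\{c(\sigma)\sigma\}\) for a cocycle \(c\colon\GG_a\to k[s]/k\) that does not depend on \(m\).
As \(k[s]\) is the regular representation of \(\GG_a\), tensoring with it gives an acyclic module.
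Therefore
\[
H^1(\GG_a,k[\SL_2]\otimes k[s]/k)\cong H^2(\GG_a,k[\SL_2])\cong H^2(\AA^2\setminus0,\cO)=0,
\]
where the second isomorphism is \cite[I.4.10 and I.5.12]{Jantzen}.
So \(c\) is the coboundary of a morphism \(\theta\colon\SL_2\to S_m/k\), for large \(m\).
In the group \(J_m/Z\) this reads
\[
\sigma\,\theta(g\sigma)\,\sigma^{-1}=\theta(g)\,c(\sigma).
\]

The left side of \eqref{eq:untwist} is the ring of regular maps \(\psi\colon\SL_2\to k[V]^Z\) with \(c(\sigma)\sigma\cdot\psi(g\sigma)=\psi(g)\).
The right side is defined by \(\sigma\cdot\psi(g\sigma)=\psi(g)\).
Sending \(\psi\) to \(g\mapsto\theta(g)\cdot\psi(g)\) is an isomorphism between them, which proves the claim.
We fix such an \(m\).

\smallskip
\emph{Step 3: the representation.}
Choose \(d=2r>4m\).
The spaces \(S_d\) and \(M=kt\oplus S_m\) of functions on the plane are stable under \(J_m\) and under diagonal matrices.
On \(\tilde F=S_d\otimes M^\vee\otimes M^\vee\), consider the semi-invariant linear form
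\[
\epsilon(h\otimes\omega\otimes\omega')=(\text{coefficient of \(s^d\) in \(h\)})\cdot\omega(1)\,\omega'(1).
\]
Put \(\tilde K=\ker\epsilon\) and \(V=M^\vee\oplus M^\vee\oplus\tilde K\).
This is a representation of both \(J_m\) and \(H\).

Suppose that \(H\) is a Weitzenb\"ock group.
Then \(k[S_1\oplus S_1\oplus V]^U\) is finitely generated by Lemma~\ref{lem:normal}.
Since \(S_1\oplus S_1\cong M_2\) as a \(U\)-module, (B) and \eqref{eq:untwist} show that \(k[\SL_2\times V]^{U_0}\) is finitely generated.

\smallskip
\emph{Step 4: passage to a generic curve.}
Let \(G=\SL_2\times\SL_2\) act on \(Q=\PP^1\times\PP^1\supset\AA^2\), and let \(B\) be the stabiliser of \((\infty,\infty)\).
Its unipotent radical is \(U_0\).
Identify \(S_d\) with \(H^0(Q,\cO(d,0))\), and \(M\) with a space of sections of \(\cO(0,1)\) over \(\AA^2\).
This extends the action of \(U_0\) on \(V\) to \(B\).

The subspace \(\langle1,t\rangle\subset M\) is the \(G\)-module \(H^0(Q,\cO(0,1))\); let \(E\) be its dual.
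The weights of \(t\) and \(s^i\) in \(M\) define the homogeneous line bundles \(\cO(0,1)\) and \(\cO(2i,-1)\) on \(Q=G/B\).
So the kernel of the restriction map \(M^\vee\to E\) defines a bundle \(\cN_1\) that is filtered by the line bundles \(\cO(-2i,1)\), \(1\le i\le m\).

The form \(\epsilon\) factors through the \(G\)-module \(F=S_d\otimes E\otimes E\).
There it is the multiplication map from \(F\) onto \(H^0(Q,\cO(d,2))\), followed by evaluation at \((\infty,\infty)\).
Let \(K'\subset F\) be its kernel.
We obtain a surjection of \(B\)-modules \(V\to E\oplus E\oplus K'\), which we denote by a bar.
Its kernel defines a bundle \(\cN\) on \(Q\).
Since \(G\)-modules define trivial bundles, \(\cN\) is filtered by copies of \(\cN_1\) and \(\cN_1\otimes\cN_1\).

Fix a basis \(e_1,e_2\) of \(E\) and put
\[
X=\{(g,\omega_1,\omega_2,\xi)\in G\times V : g\bar\omega_1=e_1,\ g\bar\omega_2=e_2\}.
\]
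This is stable under the action \(b\cdot(g,v)=(gb^{-1},bv)\) of \(B\).
Forgetting the second component of \(g\) identifies \(X\), equivariantly for \(U_0\), with the locus \(\det(\bar\omega_1,\bar\omega_2)=1\) in \(\SL_2\times V\).
This determinant is \(U_0\)-invariant.
Rescaling \(\omega_1\) identifies the locus where it is nonzero with \(\GG_m\times X\).
So by Step 3 and (B), the algebra
\[
k[X]^{U_0}=\bigoplus_{i,j\in\ZZ}H^0(X/B,\cO(i,j))
\]
is finitely generated.

The map \((g,\omega_1,\omega_2,\xi)\mapsto(g,\bar\xi)\) makes \(X/B\) a torsor under the pullback of \(\cN\) to
\[
G\times^BK'=\{(x,f)\in Q\times F : f(x)=0\}.
\]
Base change to an algebraic closure \(\Omega\) of the function field of \(F\).
We obtain a torsor \(Y\to C\) under \(\cN|_C\), where \(C\) is the generic curve of bidegree \((2r,2)\).
By (A), the \(\Omega\)-algebra \(R_Y=\bigoplus H^0(Y,\cO(i,j))\) is finitely generated.
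It contains \(R_C=\bigoplus H^0(C,\cO(i,j))\).

\smallskip
\emph{Step 5: Frobenius.}
For \(i\le m\), the bundle \(\cO(-2i,1)\) has degree \(d-4i>0\) on \(C\).
So \(\cN|_C\) is filtered by line bundles of positive degree.
If \(q\) is a large power of \(p\), its pullback under the \(q\)-th power map of \(C\) therefore has no \(H^1\).
The pulled-back torsor is then trivial, and the \(q\)-th power map lifts to a morphism of schemes \(\tau\colon C\to Y\).

The ring homomorphism \(\tau^*\colon R_Y\to R_C\) multiplies bidegrees by \(q\), and on \(R_C\) it is the \(q\)-th power map.
Choose finitely many homogeneous generators of \(R_Y\).
By Lemma~\ref{lem:bidegree}, those not killed by \(\tau^*\) have bidegree \((0,0)\) or satisfy \(i+rj>0\).
Their bidegrees generate a monoid containing the bidegree of every homogeneous element not killed by \(\tau^*\).
But \(\tau^*\) is injective on \(R_C\), which is nonzero in the infinitely many bidegrees with \(i+rj=r\).
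This contradicts (D).
\end{proof}

\subsection{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(H'=(H_{\bar k})_{\red}\) and let \(U\) be its unipotent radical.
In characteristic zero, \(H'=H_{\bar k}\).
In characteristic \(p\), let \(q_0\) be a power of \(p\) such that every nilpotent of \(\bar k[H]\) has \(q_0\)-th power zero.
Then, in any representation of \(H_{\bar k}\), the \(q_0\)-th power of an \(H'\)-invariant polynomial is \(H\)-invariant.

\smallskip
\emph{Sufficiency.}
Let \(\dim U\le1\), so that \(U\) is trivial or \(\GG_a\).
Then \(\bar k[V]^U\) is finitely generated by \cite[Theorem 1.1]{Bunnett}, and so is \(\bar k[V]^{H'}\) by (C).
The latter ring is integral over \(\bar k[V]^H\), which is thus finitely generated by the Artin--Tate lemma.
Fact (A) gives the result over \(k\).

\smallskip
\emph{Necessity when \(k=\bar k\) and \(H\) is smooth.}
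Let \(\dim U\ge2\).
A representation of the identity component \(H^0\) is a direct summand of the restriction of its induction to \(H\).
So by Lemma~\ref{lem:normal} and (B) we may assume that \(H\) is connected.

Let \(H_\infty\) be the last term of the derived series, a smooth connected perfect group.
Let \(N\) be its unipotent radical.
Both groups are normal in \(H\), and \(H_\infty/N\) is semisimple.

Suppose first that \(N\ne1\).
The homomorphisms \(N\to\GG_a\) form a nonzero \(H\)-submodule of \(k[N]\).
As in \cite{McNinch}, we choose a simple submodule \(W^\vee\) and obtain a nonzero equivariant homomorphism \(\phi\colon N\to W\).
Its image is smooth, connected and \(H\)-stable.
The tangent space of the image is a nonzero submodule of \(W\), so \(\phi\) is surjective.

If \(\dim W=1\), then the perfect group \(H_\infty\) acts trivially on \(W\).
So \(H_\infty/\ker\phi\) is a central extension of \(H_\infty/N\) by \(\GG_a\).
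It has a section as a scheme, since the base is affine, and so it is classified by an element of \(H^2(H_\infty/N,k)\).
The higher cohomology of the trivial module vanishes for a connected reductive group \cite[II.4.11]{Jantzen}.
Thus the extension splits, which contradicts perfectness.
Hence \(\dim W\ge2\), and Corollary~\ref{cor:vector} applies.

Suppose now that \(N=1\).
Then \(H_\infty\cap U\) is finite, so the connected solvable group \(H/H_\infty\) has a unipotent radical of dimension at least two.
By \cite[Theorem 10.6]{Borel}, it has a quotient as in Proposition~\ref{prop:solvable}.
A quotient of a Weitzenb\"ock group is a Weitzenb\"ock group, so \(H\) is not one.

\smallskip
\emph{Necessity in general.}
We now have a representation \(V\) of \(H'\) for which \(\bar k[V]^{H'}\) is not finitely generated.
We first construct a representation \(V'\) of \(H\) over the separable closure \(k_s\) whose invariants are not finitely generated.
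In characteristic zero, take \(V'=V\).

In characteristic \(p\), lift the matrix coefficients of \(V\) to elements \(\rho_{ij}\in\bar k[H]\).
They satisfy the identities of a representation modulo nilpotents.
For a large power \(q\) of \(p\), the elements \(\rho_{ij}^q\) lie in \(k_s[H]\) and satisfy these identities exactly, so they define a representation \(V'\).
If \(\bar k[V]=\bar k[x_1,\dots,x_n]\), we can identify \(\bar k[V']\) with \(\bar k[x_1^q,\dots,x_n^q]\), equivariantly for \(H'\).
Then \(\bar k[V']^H\) is a subring of \(\bar k[V]^{H'}\) containing all its \(qq_0\)-th powers.
The extension of fraction fields is algebraic and finitely generated, hence finite.
If \(\bar k[V']^H\) were finitely generated, finiteness of integral closure would make \(\bar k[V]^{H'}\) a finite module over it, which is impossible.

Finally, \(V'\) is defined over a finite Galois extension of \(k\).
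Regard this form of \(V'\) as a representation over \(k\) by restriction of scalars.
Over \(k_s\) it becomes the sum of the Galois conjugates of \(V'\), so its invariants are not finitely generated, by (A) and (B).
\end{proof}

\section{Proof of the theorem over an integral domain}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
If \(R\) contains a field \(k_0\), let \(\pi\in R\) be a nonzero non-unit.
It is transcendental over \(k_0\), and we put \(D=k_0[\pi]_{(\pi)}\).
Otherwise \(\ZZ\subset R\) and some prime number \(\pi\) is not a unit of \(R\), and we put \(D=\ZZ_{(\pi)}\).
In both cases, let \(\mathfrak p\) be a prime of \(R\) containing \(\pi\).
Then \(R_{\mathfrak p}\) is a torsion-free local extension of the discrete valuation ring \(D\), so it is faithfully flat over \(D\).

Let \(E_j\) be the module of forms of degree \(j\) in \(z,x,y\), with \(\SL_2\) acting on the variables \(x,y\).
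Let \(U\cong\GG_a\) be the stabiliser of \((x,y)=(1,0)\).
The forms vanishing at \((z,x,y)=(\pi,1,0)\) make up a \(U\)-stable submodule \(K_j\).
It is free of corank one, because the equation determines the coefficient of \(x^j\).
Put
\[
V=M_2\oplus K_1\oplus K_4 ,
\]
which has rank \(4+2+14=20\) and is defined over the subring generated by \(\pi\).
By (A), it suffices to show that \(D[V]^U\) is not finitely generated over \(D\).

Suppose that it is.
By (B), so is the ring of functions on
\[
\SL_2\times^U(K_1\oplus K_4)=\{(v,\ell,f) : \ell(\pi,v)=f(\pi,v)=0\},
\]
where \(v\) runs over the complement of the zero section in \(\AA^2_D\).
Base change from \(D[E_4]\) to the discrete valuation ring \(D'=D[E_4]_{(\pi)}\).
Then \(f\) becomes a quartic over \(D'\) whose reduction modulo \(\pi\) is generic.
Let
\[
\Sigma=\Spec D'[x,y]/(f(\pi,x,y)),
\]
and let \(o\) be its closed point \((\pi,x,y)\).
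The coefficient of \(z^4\) in \(f\) is a unit, so \(\Sigma\) meets the zero section only at \(o\).
We conclude that
\[
\mathcal R=\bigoplus_{a\ge0}\Gamma(\Sigma\setminus o,\cF_a)
\]
is finitely generated over \(D'\), where \(\cF_a\) is pulled back along the map \((\pi:x:y)\) to \(\PP^2_{D'}\).

This map extends to the blow-up \(\tilde\Sigma\) of \(\Sigma\) at \(o\), and it pulls \(\cO(1)\) back to \(\cO(-C)\), where \(C\) is the exceptional divisor.
Since \(\pi,x,y\) are regular parameters of \(\AA^2_{D'}\) at \(o\), the map identifies \(C\) with the generic quartic over the residue field.
We therefore have exact sequences
\begin{equation}\label{eq:order}
0\to\cF_a(-(b+1)C)\to\cF_a(-bC)\to\cF_a(b)|_C\to0 .
\end{equation}

For \(\psi\in\mathcal R_a\), let \(\ord\psi\in\ZZ\cup\{\infty\}\) be the supremum of the integers \(b\) for which \(\psi\) extends to a section of \(\cF_a(-bC)\).
Put \(\delta(\psi)=a+2\ord\psi\).
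Then \(\delta(\psi\psi')\ge\delta(\psi)+\delta(\psi')\), and \(\delta\) of a sum of elements of \(\mathcal R_a\) is at least the minimum over its terms.
Lemma~\ref{lem:quartic}(i) and \eqref{eq:order} give \(\delta\ge0\) on \(\mathcal R_0\) and \(\delta\ge1\) on \(\mathcal R_a\) for \(a>0\).
If \(\mathcal R\) is generated in degrees at most \(a_0\), where \(a_0\geq 1\), it follows that
\begin{equation}\label{eq:growth}
\delta(\psi)\ge a/a_0\qquad\text{for all }\psi\in\mathcal R_a .
\end{equation}

On the other hand, \(H^1(\tilde\Sigma,\cF_a(-bC))=0\) for \(b\gg0\), by Serre vanishing.
Descending induction on \(b\), using \eqref{eq:order} and Lemma~\ref{lem:quartic}(iii), extends this vanishing to all \(b\) with \(a+2b\ge3\).
So when \(a+2b=2\), every section of \(\cF_a(b)|_C\) lifts to \(\cF_a(-bC)\).
By Lemma~\ref{lem:quartic}(ii), for every even \(a\) there is then an element of \(\mathcal R_a\) with \(\delta=2\).
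This contradicts \eqref{eq:growth} for \(a>2a_0\).
\end{proof}

\section*{Acknowledgements and use of AI}

This note takes Bunnett's paper \cite{Bunnett} as its starting point.
Its arguments and text were produced by an AI system, and no step depends on a computer calculation.

\end{document}
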